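\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\SL{\operatorname{SL}}
\def\Supp{\operatorname{Supp}}
\def\spe{\operatorname{sp}}

\begin{document}

\title[Deformation rigidity of Schubert varieties]
{Deformation rigidity of Schubert varieties in simply laced rational homogeneous manifolds \\ of Picard number 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the deformation rigidity theorem of Hwang and Mok to all Schubert varieties, singular ones included,
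in rational homogeneous manifolds of Picard number 1 of type $A$, $D$ or $E$.
A reduced polarized limit of such a variety is isomorphic to it
if and only if every rational cohomology class extends to the limit.
No condition is imposed on the singularities of the limit, and at most two cohomological degrees have to be tested.
In a Grassmannian, the only obstruction is the second Chern class of the tautological bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple algebraic group with a Borel subgroup $B$,
and let $P\supset B$ be the maximal parabolic subgroup associated to a simple root $\alpha$.
The \emph{rational homogeneous manifold} $X=G/P$, also written $(G,\alpha)$, has Picard number 1,
and we denote the ample generator of its Picard group by $L$.
The \emph{Schubert varieties} of $X$ are its irreducible $B$-stable closed subvarieties.
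We always polarize them by the restriction of $L$.

Much is known about the rigidity of a Schubert variety as a subvariety of $X$.
Kim-Park \cite{KP} characterized the standard embeddings of the nonlinear smooth ones
through their varieties of minimal rational tangents.
Characterizations by the homology class were obtained by Hong \cite{Ho}, Hong-Mok \cite{HoM1,HoM2}
and, recently, Ding-Li \cite{DL}, among others.
The theory of minimal rational tangents was itself developed for a problem in which there is no ambient space,
namely rigidity under deformation.

\begin{theorem}[Hwang \cite{Hw}, Hwang-Mok \cite{HM98,HM02,HM05}]
\label{Hwang-Mok}
Let $X$ be a rational homogeneous manifold of Picard number 1 other than $(B_3,\alpha_2)$.
If all fibers but one of a smooth projective family over a disc are isomorphic to $X$,
then so is the remaining fiber.
\end{theorem}

The exception was found by Pasquier-Perrin \cite{PP}.
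Hwang-Li \cite{HL} proved the corresponding statement for the odd symplectic Grassmannians,
which are smooth Schubert varieties.
These proofs rest on the deformation theory of rational curves on a smooth limit.
For a singular Schubert variety every limit is singular, so both the hypothesis and the method have to be replaced.
Some hypothesis is needed, as toric and Gr\"obner degenerations show.

Let $\pi\colon\mathcal Y\to\Delta$ be a flat projective morphism onto a smooth algebraic curve with a marked point $0$,
and write $Y_t=\pi^{-1}(t)$. For a small disc $D\subset\Delta$ around $0$ and $t\in D\setminus\{0\}$,
we have the \emph{specialization map}
$$\spe^i\colon H^i(Y_0,\mathbb Q)\cong H^i(\pi^{-1}(D),\mathbb Q)\longrightarrow H^i(Y_t,\mathbb Q).$$
It is bijective when $\pi$ is smooth or, more generally, topologically trivial over $D$.
In this paper, we will show that in the simply laced case its surjectivity is all that is needed.

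\begin{theorem}
\label{Main theorem}
Let $G$ be of type $A$, $D$ or $E$ and let $Z$ be any Schubert variety in $(G,\alpha)$.
Let $\pi\colon\mathcal Y\to\Delta$ be a flat projective morphism and $\mathcal L$ a $\pi$-ample line bundle
such that $(Y_t,\mathcal L|_{Y_t})\cong(Z,L)$ for $t\neq0$.
If $Y_0$ is reduced, then the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $(Y_0,\mathcal L|_{Y_0})\cong(Z,L)$;
\item[\rm (2)] $\spe^i$ is surjective for every $i$;
\item[\rm (3)] $\spe^i$ is surjective for $i=4$ and, in types $D$ and $E$, for $i=2d+4$,
where $d$ is the distance from $\alpha$ to the trivalent node of the Dynkin diagram.
\end{enumerate}
\end{theorem}

The fiber $Y_0$ is not assumed to be irreducible or normal,
and it can always be made reduced by a base change followed by normalization.
The theorem for $Z=X$ includes the simply laced case of Theorem \ref{Hwang-Mok} for algebraic families;
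that result is not used in the proof.
If $X$ is a Grassmannian, then $H^4(Z,\mathbb Q)$ is spanned by $c_1(L)^2$ and the second Chern class of the tautological bundle.
Thus $Y_0\cong Z$ exactly when this one Chern class extends.

\begin{corollary}
\label{homology fiber bundles}
Let $Z$ be as in Theorem \ref{Main theorem}.
Let $f\colon\mathcal Y\to S$ be a flat projective morphism with reduced fibers onto a connected variety,
and assume that the sheaves $R^if_*\mathbb Z$ are locally constant.
Then $\{s\in S: Y_s\cong Z\}$ is closed in $S$.
If $Z$ is smooth, this set is either empty or equal to $S$.
\end{corollary}

In particular, no $Z$ as above can jump in a topologically trivial projective family of varieties.
Fern\'andez de Bobadilla-Koll\'ar \cite{FK} conjectured that a proper map from a manifold to a disc
with locally constant integral homology is smooth.
This is false in general by Corr\^ea-Koll\'ar \cite{CK}, so the last assertion of Corollary \ref{homology fiber bundles}
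depends on the geometry of $Z$.
Theorem \ref{Main theorem} and Corollary \ref{homology fiber bundles} both fail in types $B_n$ ($n\geq3$) and $F_4$ (Example \ref{sharpness}).
We do not treat types $C$ and $G_2$, nonprojective limits, or small deformations of singular Schubert varieties.

The proof is an induction on $\dim Z$, and it passes through singular Schubert varieties even when $Z=X$.
The variety $Z$ is swept out by the translates of a Schubert divisor under a subgroup $\SL(2)$ of $G$.
By induction, all limits of these translates are copies of the divisor,
and so they form a fiber bundle over a tree of rational curves.
We show that the tree can be contracted to one $\mathbb P^1$ and then identify the bundle (Section 4).
Cohomology enters only for quadrics of rank 4 (Section 3).

Two ideas come from earlier work.
Hong \cite{Ho} proved rigidity of singular Schubert varieties inside Grassmannians by sweeping them out with smaller ones.
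In their characterization of complete flag manifolds, Occhetta-Sol\'a Conde-Watanabe-Wi\'sniewski \cite{OSWW}
identified Bott-Samelson varieties by showing that certain extensions cannot split;
Proposition \ref{bundle is constant} is an argument of this kind.
The two main results that we quote, due to Kannan \cite{Ka} and Alexeev-Knutson \cite{AK}, are recalled in Section 2.

\section{Schubert varieties and branchvarieties}

\subsection{Schubert varieties and their automorphisms}

From now on $G$ is simply laced.
Fix a maximal torus $T\subset B$, and let $W^P$ be the set of minimal coset representatives for $P$ in the Weyl group.
We embed $X$ in the projective space $\mathbb P(V)$ of lines in the irreducible representation $V$
whose highest weight is the fundamental weight $\omega$ of $\alpha$.
For $w\in W^P$, let $X_w=\overline{BwP/P}$ and let $\mathbb P(V_w)$ be its linear span.
The simple roots occurring in a reduced word for $w$ form the set $\Supp(w)$.
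All weights of $V_w$ lie in $\omega+\mathbb Z\Supp(w)$.

We use the following standard facts (see Brion-Kumar \cite{BK}).
The variety $X_w$ is normal and has rational singularities,
$H^0(X_w,L)=V_w^*$, and $H^i(X_w,L)=0$ for $i>0$.
Its Picard group is generated by $L$, so all its automorphisms are linear.
By the Bruhat decomposition, $H^*(X_w,\mathbb Q)\to H^*(X_v,\mathbb Q)$ is surjective for $v\leq w$.

\begin{proposition}[Lemma 3.4 of Kannan \cite{Ka}]
\label{Kannan}
Let $G$ be simply laced and let $M$ be a $B$-submodule of $\mathfrak g$ containing $\mathfrak b$.
The homogeneous vector bundle defined by $M$ has no higher cohomology on any Schubert variety of $G/B$.
\end{proposition}

Let $A_w\subset\GL(V_w)$ be the stabilizer of $X_w$,
and let $H_w\subset A_w$ be the image of $\mathbb C^*\times B$, where $\mathbb C^*$ acts by scalars.
The next lemma is known (cf. Kannan \cite{Ka} and Kannan-Saha \cite{KS}); we include the deduction.

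\begin{lemma}
\label{Borel}
The group $H_w$ is a Borel subgroup of $A_w$. In particular, $A_w/H_w$ is projective.
\end{lemma}

\begin{proof}
Apply Proposition \ref{Kannan} to $M=\mathfrak p$ and to the Schubert variety of $G/B$ which maps birationally onto $X_w$.
Since both varieties have rational singularities, we find that $\mathfrak g\to H^0(X_w,T_X|_{X_w})$ is surjective.
Hence every vector field on $X_w$ comes from an element of $\mathfrak g$,
which then lies in the Lie algebra of the stabilizer of $X_w$ in $G$.
This stabilizer is a parabolic subgroup containing $B$, and it maps onto $\Aut^0(X_w)$.
The image of a Borel subgroup under a surjection is a Borel subgroup.
\end{proof}

\begin{lemma}
\label{local triviality}
A flat projective polarized family over a variety, all of whose fibers are isomorphic to $(X_w,L)$,
is associated to a principal $A_w$-bundle. In particular, it is \'etale locally trivial.
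\end{lemma}

\begin{proof}
The direct image of the polarization is locally free, commutes with base change, and embeds the family in a projective bundle.
Its frame bundle is reduced, so the induced map to the Hilbert scheme of $\mathbb P(V_w)$
factors through the orbit $\GL(V_w)/A_w$. This gives the reduction of the structure group.
\end{proof}

\subsection{Degenerations and branchvarieties}

Put $\Delta^*=\Delta\setminus\{0\}$.
By a \emph{base change} we mean the pull-back along a nonconstant morphism of smooth pointed curves.
We keep the letter $\Delta$ for the new base, and we freely shrink $\Delta$ to an affine neighborhood of $0$.

\begin{definition}
A \emph{degeneration} of $X_w$ is a flat projective morphism $\mathcal Y\to\Delta$ with reduced fibers,
together with a relatively ample line bundle $\mathcal L$
and an identification of $(\mathcal Y,\mathcal L)$ over $\Delta^*$ with $(X_w,L)\times\Delta^*$.
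It is \emph{admissible} if it satisfies condition (3) of Theorem \ref{Main theorem}.
\end{definition}

By Lemma \ref{local triviality}, the family in Theorem \ref{Main theorem} becomes a degeneration after a base change.
A base change affects neither $Y_0$ nor the surjectivity of $\spe^i$.
By Serre's criterion, a flat family over a normal variety with reduced fibers and normal generic fiber has normal total space.
In particular, the total space of a degeneration is normal.

\begin{lemma}
\label{inheritance}
Let $\mathcal Y$ and $\mathcal Y'$ be degenerations of $X_w$ and $X_v$, where $v\leq w$.
Suppose that there is a morphism $\mathcal Y'\to\mathcal Y$ over $\Delta$ which maps $Y'_t$, for each $t\neq0$,
isomorphically onto the image of $X_v$ under an automorphism of $X_w$.
If $\mathcal Y$ is admissible, then so is $\mathcal Y'$.
\end{lemma}

\begin{proof}
The restriction $H^i(Y_t,\mathbb Q)\to H^i(Y'_t,\mathbb Q)$ is surjective and is compatible with specialization.
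\end{proof}

A \emph{branchvariety} of $\mathbb P^N$ is a reduced scheme with a finite morphism to $\mathbb P^N$.
A family of branchvarieties over $S$ is a scheme which is finite over $S\times\mathbb P^N$ and flat over $S$ with geometrically reduced fibers.

\begin{proposition}[Alexeev-Knutson \cite{AK}]
\label{branchvarieties}
The branchvarieties of $\mathbb P^N$ with a given Hilbert polynomial form a proper algebraic stack with finite diagonal.
\end{proposition}

An \emph{alteration} is a projective, surjective, generically finite morphism of varieties.

\begin{lemma}
\label{reduced limits}
Let $\mathcal Y\to\Delta$ be projective and let $S$ be a variety over $\Delta$.
Let $\mathcal Z^\circ\subset S^\circ\times_\Delta\mathcal Y$ be a flat family of normal projective varieties
over a dense open subset $S^\circ\subset S$.
Then there is a normal alteration $S'$ of $S$ such that the normalization $\mathcal Z'$
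of the closure in $S'\times_\Delta\mathcal Y$ of the pull-back of $\mathcal Z^\circ$ is flat over $S'$ with reduced fibers.
The formation of $\mathcal Z'$ commutes with any further normal alteration.
\end{lemma}

\begin{proof}
Embed $\mathcal Y$ in $\Delta\times\mathbb P^N$.
The family defines a morphism from $S^\circ$ to the stack of Proposition \ref{branchvarieties}.
By properness, it extends to a normal alteration $S'$.
The extended family has normal total space, and it is finite and birational over the closure in question.
Hence it is the normalization of that closure. The same reasoning applies to its pull-back by a normal alteration.
\end{proof}

\section{Linear spaces and cones in Schubert varieties}

Add to the Dynkin diagram a new node $o$ joined only to $\alpha$, and regard the result as a tree rooted at $o$.
Every simple root $\gamma$ then has a \emph{parent} $\gamma^-$.
For a node $\gamma$, let $o=\gamma_0,\gamma_1,\dots,\gamma_k=\gamma$ be the path to $\gamma$, and put
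$$p_\gamma=s_{\gamma_k}\cdots s_{\gamma_1}\in W^P,\qquad
\mu_\gamma=p_\gamma\omega=\omega-\gamma_1-\cdots-\gamma_k,\qquad V_\gamma=V_{p_\gamma}.$$
The nodes $\gamma_1,\dots,\gamma_k$ form a diagram of type $A$ with $\alpha$ at one end.
Therefore $X_{p_\gamma}$ is the linear space $\mathbb P(V_\gamma)$,
and the weights of $V_\gamma$ are $\mu_{\gamma_0},\dots,\mu_{\gamma_k}$.
Let $\chi_\gamma$ be their sum, that is, the weight of $\det V_\gamma$.

\begin{lemma}
\label{paths}
Let $u\in W^P$ and $I(u)=\Supp(u)\cup\{o\}$.
\begin{enumerate}
\item[\rm (1)] We have $p_\gamma\leq u$ for every $\gamma\in I(u)$.
\item[\rm (2)] Each of the sets $\{\mu_\gamma:\gamma\in I(u)\}$ and $\{\chi_\gamma:\gamma\in I(u)\}$ generates the character group of $H_u$.
Here the scalars act with weight 1 in $\mu_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every reduced word for $u\neq e$ ends with $\alpha$.
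In such a word, the last occurrence of a letter $\gamma\neq\alpha$ is followed by some neighbor of $\gamma$,
since otherwise it could be moved to the end.
It follows that the letters of each final segment form a connected subdiagram containing $\alpha$.
As the diagram is a tree, this neighbor must be $\gamma^-$.
So the last occurrences of $\gamma_k,\dots,\gamma_1$ appear in this order.

(2) The character group is generated by the weights of $V_u$, hence by $\mu_o$ and $\Supp(u)$.
Now use $\gamma=\mu_{\gamma^-}-\mu_\gamma$, $\mu_\gamma=\chi_\gamma-\chi_{\gamma^-}$ and $\mu_o=\chi_o$.
\end{proof}

For a simple root $\beta$, let $G_\beta\cong\SL(2)$ be the corresponding subgroup of $G$.

\begin{definition}
A node $\gamma$ is \emph{lateral} to $\beta$ if $\gamma\neq\beta^-$ and the path to $\gamma$ contains $\beta^-$ but not $\beta$.
\end{definition}

No node is lateral to $\alpha$.

\begin{lemma}
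\label{cones}
Let $\beta$ be a simple root and $\delta=\beta^-$.
\begin{enumerate}
\item[\rm (1)] We have $\langle\chi_\delta,\beta^\vee\rangle=1$.
If $\gamma$ is neither equal to $\delta$ nor lateral to $\beta$, then $\langle\chi_\gamma,\beta^\vee\rangle=0$.
\item[\rm (2)] Let $\gamma$ be lateral to $\beta$, at distance $j\geq1$ from $\delta$, and let $v=s_\beta p_\gamma$.
Then $v\in W^P$, and as a $G_\beta$-module $V_v=K\oplus(\mathbb C^2\otimes M)$,
where $K\neq0$ and $M$ are trivial modules and $\dim M=j+1$.
The variety $X_v$ is the cone with vertex $\mathbb P(K)$ over the Segre variety $\mathbb P^1\times\mathbb P(M)$. Moreover,
$$V_\gamma=K\oplus(x_0\otimes M),\qquad V_\delta=K\oplus(x_0\otimes z_0)$$
for some lines $x_0\subset\mathbb C^2$ and $z_0\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta$ lies on the path to $\gamma$, then $V_\gamma$ is $G_\beta$-stable, so $\langle\chi_\gamma,\beta^\vee\rangle=0$.
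Suppose that it does not.
Then $\langle\mu_{\gamma_i},\beta^\vee\rangle$ is $1$ if $\delta\in\{\gamma_0,\dots,\gamma_i\}$, and is $0$ otherwise.
This proves (1).

In (2), we have $v\in W^P$ and $X_v=G_\beta\,\mathbb P(V_\gamma)$ because $\langle\mu_\gamma,\beta^\vee\rangle>0$.
No $\mu_{\gamma_i}+\beta$ is a weight of $V$, so $V_\gamma$ is spanned by highest weight vectors for $G_\beta$.
Those of weight $0$ span $K=V_{\delta^-}$, and the remaining $j+1$ have weight $1$. The assertions follow.
\end{proof}

If $j=1$, then $X_v$ is a quadric of rank 4.
Its dimension is $n=m+3$, where $m$ is the distance from $\alpha$ to $\delta$.
In this case $\delta$ has two children, so it is either $\alpha$ or the trivalent node.
Consequently $2n-2=2m+4$ is one of the degrees in condition (3) of Theorem \ref{Main theorem}.

\begin{proposition}
\label{quadrics}
Let $\mathcal Y$ be an admissible degeneration of such a quadric $X_v$. Then $(Y_0,\mathcal L|_{Y_0})\cong(X_v,L)$.
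\end{proposition}

\begin{proof}
We use Fujita's results on the $\Delta$-genus \cite{Fu}:
an ample line bundle of degree $e$ on an integral projective variety of dimension $n$ has at most $n+e$ independent sections,
and it is very ample if equality holds.
Let $R\subset H^0(Y_0,\mathcal L)$ be the space of sections which extend to $\mathcal Y$. It has dimension $n+2$.
We first show that $R$ has no base points. This is clear if $Y_0$ is irreducible.

Otherwise $Y_0=Y'\cup Y''$, where both components have degree 1.
The intersection of $n-1$ general relatively very ample divisors is a family of connected curves,
so $Y'\cap Y''$ has a component of dimension $n-1$.
Fix a prime divisor over this component on the normalization of $Y''$.
A nonzero element of $R$ vanishing on $Y'$ has a divisor of degree 1 on that normalization, which must be the fixed one.
Hence the kernel of $R\to H^0(Y',\mathcal L)$ has dimension at most 1.
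It follows that $Y'\cong\mathbb P^n$ and that this map is surjective.
The same is true for $Y''$, so $R$ has no base points.

We obtain a finite birational morphism from $\mathcal Y$ onto a family of quadrics in $\mathbb P^{n+1}\times\Delta$.
The central quadric is reduced, because the image of $Y_0$ spans $\mathbb P^{n+1}$.
So the family of quadrics is normal, and the morphism is an isomorphism.
Thus $Y_0$ is a quadric of rank 2, 3 or 4.
In the first two cases it is a union of two hyperplanes or the weighted projective space $\mathbb P(1,1,2,\dots,2)$,
and $b_{2n-2}(Y_0)=1$. Since $b_{2n-2}(X_v)=2$ and $\spe^{2n-2}$ is surjective, the rank is 4.
\end{proof}

\section{Degenerations of Schubert varieties}

We will prove by induction on $\dim X_w$ that the central fiber of an admissible degeneration $\mathcal Y$ of $X_w$
is isomorphic to $(X_w,L)$. This is obvious for a point.
Throughout this section we assume that $\dim X_w>0$ and that the statement holds in smaller dimensions.
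We may also assume that $X_w$ is not one of the quadrics in Proposition \ref{quadrics}.

\begin{lemma}
\label{choice of root}
We can write $w=s_\beta u$ with $\beta$ simple, $u\in W^P$ and $\ell(u)=\ell(w)-1$,
in such a way that $s_\beta p_\gamma<w$ for every $\gamma\in I(u)$ lateral to $\beta$.
\end{lemma}

\begin{proof}
Take any $\beta$ with $s_\beta w<w$.
By Lemma \ref{paths} (1), we have $s_\beta p_\gamma\leq w$ for all $\gamma$ in question.
Suppose that $w=s_\beta p_\gamma$. Then $\gamma^-\neq\beta^-$, since we have excluded the quadrics.
The reflections $s_\beta$ and $s_\gamma$ commute, so $s_\gamma w<w$.
The set $I(w)$ consists of $\beta$ and the path to $\gamma$, and none of these nodes is lateral to $\gamma$.
Hence we can use $\gamma$ in place of $\beta$.
\end{proof}

Fix such a decomposition, and put $\delta=\beta^-$ and $H=H_u$.
Lemma \ref{paths} (1), applied to $w$, shows that $\delta\in I(u)$.
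With $B_\beta=B\cap G_\beta$, consider the principal $H$-bundle
$$\mathcal Q=G_\beta\times^{B_\beta}H\longrightarrow G_\beta/B_\beta=\mathbb P^1 .$$
The line bundle associated to $\mathcal Q$ and a character $\lambda$ has degree $-\langle\lambda,\beta^\vee\rangle$.
For any principal $H$-bundle $\mathcal P$, the associated bundle $\mathcal P\times^HX_u$
lies in $\mathbb P(\mathcal P\times^HV_u)$ and so carries a line bundle $\mathcal O(1)$.
The action of $G_\beta$ gives a birational morphism
$$q\colon\mathcal Q\times^HX_u=G_\beta\times^{B_\beta}X_u\longrightarrow X_w,\qquad q^*L=\mathcal O(1).$$

\begin{definition}
A \emph{sweeping} of $\mathcal Y$ is a triple $(\Sigma,\mathcal P,F)$, where
\begin{enumerate}
\item[\rm (1)] $\Sigma$ is a smooth surface, projective over $\Delta$ and equal to $\mathbb P^1\times\Delta^*$ over $\Delta^*$;
\item[\rm (2)] $\mathcal P$ is a principal $H$-bundle on $\Sigma$ extending $\mathcal Q\times\Delta^*$;
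\item[\rm (3)] $F\colon\mathcal P\times^HX_u\to\mathcal Y$ is a morphism over $\Delta$ extending $q\times\mathrm{id}$,
with $F^*\mathcal L\cong\mathcal O(1)$.
\end{enumerate}
\end{definition}

A sweeping can be pulled back to any blow-up of $\Sigma$ at points of the central fiber $\Sigma_0$.

\begin{proposition}
\label{existence of sweeping}
Every admissible degeneration $\mathcal Y$ of $X_w$ has a sweeping.
\end{proposition}

\begin{proof}
Apply Lemma \ref{reduced limits} to $S=\mathbb P^1\times\Delta$ and to the family of translates $gX_u\subset Y_t$,
where $g\in G_\beta$ and $t\in\Delta^*$.
We obtain a normal alteration $\Sigma'$ of $S$ and a flat family $\mathcal Z'\to\Sigma'$ with reduced fibers,
finite over $\Sigma'\times_\Delta\mathcal Y$. We polarize it by the pull-back of $\mathcal L$.
Over $\Delta^*$ it is the pull-back of the given family.

Through any point $s\in\Sigma'$ over $0$, choose a curve dominating $\Delta$.
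On its normalization, near a point over $s$, the family $\mathcal Z'$ is a degeneration of $X_u$.
It is admissible by Lemma \ref{inheritance}.
By the induction hypothesis, the fiber of $\mathcal Z'$ at $s$ is isomorphic to $(X_u,L)$.
By Lemma \ref{local triviality}, $\mathcal Z'$ is therefore associated to a principal $A_u$-bundle.

Over $\Delta^*$, the bundle $\mathcal Q$ defines a reduction to $H$, that is, a section of the associated bundle with fiber $A_u/H$.
This fiber is projective by Lemma \ref{Borel}, so the section extends after blowing up $\Sigma'$.
Denote the resulting $H$-bundle by $\mathcal P'$.
Passing to a further normal alteration, we may assume that the function field of $\Sigma'$ is Galois over that of $S$
and that the Galois group $\Gamma$ acts on $\Sigma'$.
Since $\mathcal Z'$ is the normalization of a $\Gamma$-stable subvariety of $\Sigma'\times_\Delta\mathcal Y$,
the group $\Gamma$ acts on $\mathcal Z'$, leaves the morphism to $\mathcal Y$ invariant, and acts on the pull-back of $\mathcal L$.
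It preserves the reduction $\mathcal P'$, because it does so over $\Delta^*$.

We claim that the stabilizer of each $s\in\Sigma'$ acts trivially on $\mathcal P'_s$.
After we choose a point of $\mathcal P'_s$, an element of the stabilizer acts through an element $h\in H$ of finite order.
By changing the point, we may assume that $h$ lies in the image $T'$ of $\mathbb C^*\times T$, which is a maximal torus of $H$.
Then $h$ fixes the points $p_\gamma P\in X_u$ for $\gamma\in I(u)$.
It acts trivially on the fiber of $L$ at each of them, since $L$ and its linearization are pulled back from $\mathcal Y$.
Thus $\mu_\gamma(h)=1$ for all $\gamma\in I(u)$, and $h=1$ by Lemma \ref{paths} (2).

By Kempf's descent lemma (Th\'eor\`eme 2.3 of Dr\'ezet-Narasimhan \cite{DN}),
an equivariant vector bundle on which all stabilizers act trivially descends to the quotient.
So $\mathcal P'\times^HV_u$ descends to $\Sigma'/\Gamma$.
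Its reduction to $H$ and the morphism to $\mathcal Y$ are $\Gamma$-invariant, so they descend as well.
The normal surface $\Sigma'/\Gamma$ is birational to $\mathbb P^1\times\Delta$.
It remains to shrink $\Delta$ and to pull everything back to a resolution $\Sigma$ of $\Sigma'/\Gamma$.
\end{proof}

\begin{proposition}
\label{smooth sweeping}
After a base change, $\mathcal Y$ has a sweeping for which $\Sigma\to\Delta$ is a $\mathbb P^1$-bundle.
\end{proposition}

\begin{proof}
Let $\gamma\in I(u)$ be lateral to $\beta$, and put $v=s_\beta p_\gamma$, so that $v<w$.
By Lemma \ref{reduced limits}, after a base change the normalization of the closure of $X_v\times\Delta^*$ in $\mathcal Y$
is a degeneration of $X_v$. It is admissible by Lemma \ref{inheritance}.
By the induction hypothesis and Lemma \ref{local triviality}, it becomes a product after another base change.
Hence there is a finite morphism
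$$\iota_\gamma\colon X_v\times\Delta\longrightarrow\mathcal Y,\qquad \iota_\gamma^*\mathcal L\cong L,$$
which over $\Delta^*$ has the form $(y,t)\mapsto(a(t)y,t)$ with $a(t)\in\Aut(X_v)$.

In the notation of Lemma \ref{cones} (2), $a(t)$ preserves the singular locus $\mathbb P(K)$,
so it induces an automorphism of $\mathbb P^1\times\mathbb P(M)$.
If this automorphism exchanges the two factors, we compose $\iota_\gamma$ with a constant automorphism which does the same.
We may thus assume that it is a pair $(a_1(t),a_2(t))$. Put
$$\rho_\gamma(x,t)=a_1(t)^{-1}x\in\mathbb P^1,\qquad z_\gamma(t)=a_2(t)^{-1}z_0\in\mathbb P(M).$$
The map $z_\gamma$ extends to $\Delta$.

Having done this for all lateral $\gamma\in I(u)$, take a sweeping $(\Sigma,\mathcal P,F)$ by Proposition \ref{existence of sweeping},
and blow up $\Sigma$ until each $\rho_\gamma$ is a morphism $\Sigma\to\mathbb P^1$.
Write $\Sigma_0=\sum m_EE$. For every $\gamma\in I(u)$, put
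$$\mathcal V_\gamma=\mathcal P\times^HV_\gamma,\qquad d_E(\gamma)=\deg\det\mathcal V_\gamma^*|_E .$$
The integer $d_E(\gamma)$ is the top self-intersection number of the nef line bundle $F^*\mathcal L$ on $\mathbb P(\mathcal V_\gamma|_E)$.
Therefore
\begin{equation}
\label{degrees}
d_E(\gamma)\geq0,\qquad\sum_Em_E\,d_E(\gamma)=\langle\chi_\gamma,\beta^\vee\rangle .
\end{equation}
By Lemma \ref{cones} (1), there is exactly one component $E_0$ with $d_{E_0}(\delta)\neq0$, and $m_{E_0}=1$.

We claim that $d_E(\gamma)=0$ for all $E\neq E_0$ and all $\gamma\in I(u)$.
By \eqref{degrees} and Lemma \ref{cones} (1), we only have to consider a lateral node $\gamma$.
For $s\in\Sigma$ lying over $t$, consider the linear subspaces
$$\mathbb P\bigl(K\oplus(\rho_\gamma(s)\otimes M)\bigr)\quad\text{and}\quad
\mathbb P\bigl(K\oplus(\rho_\gamma(s)\otimes z_\gamma(t))\bigr)$$
of $X_v$. They form two projective bundles over $\Sigma$, which are finite over $\Sigma\times_\Delta\mathcal Y$ through $\iota_\gamma$.
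Over $\Delta^*$ they are embedded, with the same images as $\mathbb P(\mathcal V_\gamma)$ and $\mathbb P(\mathcal V_\delta)$.
By the uniqueness of normalization, they are isomorphic to $\mathbb P(\mathcal V_\gamma)$ and $\mathbb P(\mathcal V_\delta)$
over $\Sigma\times_\Delta\mathcal Y$. Hence
$$d_E(\gamma)=\dim M\cdot\deg(\rho_\gamma|_E),\qquad d_E(\delta)=\deg(\rho_\gamma|_E),$$
and the claim follows.
By Lemma \ref{paths} (2), every line bundle associated to $\mathcal P$ and a character of $H$ has degree $0$ on each $E\neq E_0$.

Suppose that $\Sigma_0$ is reducible.
Since $\Sigma$ is ruled over $\Delta$ and $m_{E_0}=1$, the fiber contains a $(-1)$-curve $E\neq E_0$.
The group $H$ is connected and solvable, all associated line bundles are trivial on $E$, and $H^1(E,\mathcal O_E)=0$.
Thus $\mathcal P|_E$ is trivial.
The vector bundle $\mathcal P\times^HV_u$, being trivial on $E$, descends to the surface obtained by contracting $E$.
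Near $E$, its reduction to $H$ is given by a morphism to $\GL(V_u)/H$.
On $E$ this morphism lifts to $\GL(V_u)$, so it is constant there. Hence $\mathcal P$ descends.
The morphism $F$ descends too, because $F^*\mathcal L$ has degree $0$ on the curves $E\times\{y\}$, $y\in X_u$,
and $\mathcal L$ is relatively ample.
We have obtained a new sweeping, with the same degrees on the remaining components.
Repeating the step, we arrive at $\Sigma_0=E_0$.
\end{proof}

\begin{proposition}
\label{bundle is constant}
Let $\mathcal P$ be a principal $H$-bundle on $\mathbb P^1\times\Delta$ which is isomorphic to $\mathcal Q\times\Delta^*$ over $\Delta^*$.
Let $\mathcal P_0$ be its restriction to $\mathbb P^1\times\{0\}$, and assume that $\mathcal O(1)$ is nef on $\mathcal P_0\times^HX_u$.
Then $\mathcal P\cong\mathcal Q\times\Delta$ after a base change.
\end{proposition}

\begin{proof}
Write $H=T'\ltimes U'$ with $U'$ unipotent.
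After shrinking $\Delta$, the $T'$-bundles induced by $\mathcal P$ and $\mathcal Q\times\Delta$ are isomorphic,
because their associated line bundles have the same degrees. We call this $T'$-bundle $\mathcal T$.

Let $N\subset U'$ be the image of the unipotent radical of the minimal parabolic subgroup $G_\beta B$.
It is normal in $H$, and its weights are positive roots $\lambda\neq\beta$.
As $G$ is simply laced, they satisfy $\langle\lambda,\beta^\vee\rangle\leq1$.
Choose a chain $N=N_0\supset N_1\supset\cdots\supset\{1\}$ of normal subgroups of $H$ with one-dimensional quotients.
For two $H$-bundles inducing $\mathcal T$, the obstruction to lifting an isomorphism
of the induced $H/N_i$-bundles to one of $H/N_{i+1}$-bundles lies in
$$H^1\bigl(\mathbb P^1\times\Delta,\mathcal O(-\langle\lambda,\beta^\vee\rangle)\bigr)=0,$$
where $\lambda$ is the weight of $N_i/N_{i+1}$. This proves the following statement,
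both on $\mathbb P^1\times\Delta$ and on $\mathbb P^1\times\{0\}$:
\begin{itemize}
\item[$(*)$] an $H$-bundle inducing $\mathcal T$ is determined up to isomorphism by its $H/N$-bundle.
\end{itemize}

If $N=U'$, we are done.
Otherwise $U'/N$ is one-dimensional of weight $\beta$.
Then $\beta$ is a difference of weights of $V_u$, so $\beta\in\Supp(u)$.
The lifts of $\mathcal T$ to $H/N=T'\ltimes(U'/N)$ are classified by
$$H^1(\mathbb P^1\times\Delta,\mathcal O(-2))\cong\mathcal O(\Delta).$$
The zero class is the lift given by the inclusion of $T'$, and the automorphisms of $\mathcal T$ act through the character $\beta$.
Let $c\in\mathcal O(\Delta)$ be the class of $\mathcal P$, and let $c'\in\mathbb C$ be that of $\mathcal Q$.

Suppose that $c(0)=0$. By $(*)$, the bundle $\mathcal P_0$ reduces to $T'$.
The $T'$-fixed point $p_\beta P$ lies in $X_u$ by Lemma \ref{paths} (1), and so it defines a section of $\mathcal P_0\times^HX_u\to\mathbb P^1$.
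The degree of $\mathcal O(1)$ on this section is $\langle\mu_\beta,\beta^\vee\rangle=-1$, which contradicts nefness.

Hence $c$ is a unit near $0$. The isomorphism over $\Delta^*$ then shows that $c'\neq0$.
After a base change, the unit $c'/c$ is the image under $\beta$ of a morphism $\Delta\to T'$.
So the two $H/N$-bundles are isomorphic, and $(*)$ completes the proof.
\end{proof}

\noindent {\it Proof of Theorem \ref{Main theorem}}.
Lemma \ref{local triviality} shows that (1) implies (2), and it is clear that (2) implies (3).
To see that (3) implies (1), we complete the induction step.

Take a sweeping $(\Sigma,\mathcal P,F)$ as in Proposition \ref{smooth sweeping}, and trivialize $\Sigma\cong\mathbb P^1\times\Delta$.
Over $\Delta^*$, this trivialization differs from the original one by a morphism $\Delta^*\to\PGL(2)$,
which lifts to $G_\beta$ after a base change.
Since $\mathcal Q$ is $G_\beta$-equivariant, $\mathcal P$ is isomorphic to $\mathcal Q\times\Delta^*$ over $\Delta^*$
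in the new trivialization as well.
The line bundle $\mathcal O(1)\cong F^*\mathcal L$ is nef over $0$.
By Proposition \ref{bundle is constant}, after a further base change $F$ becomes a projective birational morphism
$$(\mathcal Q\times^HX_u)\times\Delta\longrightarrow\mathcal Y$$
which pulls $\mathcal L$ back to $\mathcal O(1)$.
The projective birational morphism $q\times\mathrm{id}$ onto $X_w\times\Delta$ pulls $L$ back to the same line bundle.
Both targets are normal, so each is the relative Proj of the section algebra of $\mathcal O(1)$.
Therefore $(\mathcal Y,\mathcal L)\cong(X_w,L)\times\Delta$.
\qed

\vskip 1em

\noindent {\it Proof of Corollary \ref{homology fiber bundles}}.
We may assume that $\dim Z>0$.
The set in question is constructible. To prove that it is closed,
it suffices to treat a family $\pi\colon\mathcal Y\to\Delta$ which equals $Z\times\Delta^*$ over $\Delta^*$.
Then $\mathcal Y$ is normal, and $Y_0$ is irreducible because its top cohomology has rank 1.
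By Theorem \ref{Main theorem}, we only have to extend $L$ to a $\pi$-ample line bundle.

For a small disc $D$ around $0$, the group $H^2(\pi^{-1}(D),\mathbb Z)\cong H^2(Z,\mathbb Z)$ is generated by a class $\ell$ restricting to $c_1(L)$.
A positive multiple of $\ell$ is the class of a $\pi$-ample line bundle.
Since $H^2(\pi^{-1}(D),\mathcal O)$ is torsion-free, the exponential sequence shows that $\ell$ is the class of a holomorphic line bundle $\mathcal M$.
It is ample on $Y_0$, as ampleness is a numerical property.

Let $\mathcal D$ be the closure in $\mathcal Y$ of $D_Z\times\Delta^*$, where $D_Z$ is a divisor in $|L|$.
The reflexive sheaf $\mathcal O(\mathcal D)\otimes\mathcal M^{-1}$ is trivial on $Y_t$ for $t\neq0$,
so it has a nonzero section over $\pi^{-1}(D)$ whose divisor is supported in fibers.
All fibers are integral principal divisors, hence $\mathcal O(\mathcal D)\cong\mathcal M$ near $Y_0$.
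Thus $\mathcal D$ is a Cartier divisor, ample on $Y_0$, and $\mathcal L=\mathcal O(\mathcal D)$ is the required extension.

If $Z$ is smooth, it is rational homogeneous by Proposition 3.7 of Hong-Mok \cite{HoM1}.
Then $H^1(Z,T_Z)=0$ by Bott's theorem, so the set is also open.
\qed

\vskip 1em

We end with examples which explain the hypotheses.

\begin{example}
\label{sharpness}
(1) A quadric of rank 4 degenerates to a quadric of rank 3.
So the cohomological condition cannot be omitted, even for normal limits.

(2) The Veronese surface degenerates to the cone $\mathbb P(1,1,4)$ over the rational normal quartic, and all $\spe^i$ are bijective.
So in Theorem \ref{Main theorem} it is not enough that a power of $L$ extends.

(3) The scroll $S(2,2)\cong\mathbb P^1\times\mathbb P^1$ in $\mathbb P^5$ degenerates smoothly to the scroll $S(1,3)\cong\mathbb F_2$.
So the theorem fails for Picard number 2.

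(4) In $(B_3,\alpha_2)$, the lines through the base point sweep out a Schubert variety.
It is the cone over the variety of minimal rational tangents $\mathbb P^1\times\mathbb Q^1=S(2,2)$, where $\mathbb Q^1$ is a conic.
The cones over the family in (3) form a flat, topologically trivial family in $\mathbb P^6$.
Its central fiber is not isomorphic to the other fibers, as one sees by blowing up the vertex.
Since $(B_3,\alpha_2)$ is a Schubert variety in $(B_n,\alpha_{n-1})$ for $n\geq3$ and in $(F_4,\alpha_2)$,
Theorem \ref{Main theorem} and Corollary \ref{homology fiber bundles} fail in these types.
\end{example}

\end{document}
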